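\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\providecommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{A Short Proof of the Extrapolation Bound for Sparse Fourier Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Zhang's extrapolation theorem, with smaller constants. If $g(t)=\sum_{j=1}^k v_je^{i\lambda_jt}$ has real frequencies and $x\geq1$, then
\[
    |g(x)|\leq 2k\exp\bigl(\tfrac{11}{4}k\arcosh x\bigr)\,\|g\|_{L^2[-1,1]} .
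\]
The proof consists of one lemma, applied twice, and it treats all $x$ together. Its only tools are Gram--Schmidt orthogonalization, integration by parts, and Cauchy--Schwarz.
\end{abstract}

\section{Introduction}\label{sec:intro}
Algorithms for learning a superposition of $k$ complex exponentials observe it only during a finite window of time. If the frequencies may be arbitrarily close, the exponentials can cancel almost completely in the window and still add up to something large nearby. Limiting this effect is a basic step in the analysis of Fourier interpolation and frequency estimation without a frequency gap \cite{CKPS16,CP19,SSWZ23,CCSW26a}.

To state the problem, normalize the window to $[-1,1]$ and consider a \emph{$k$-Fourier-sparse signal}
\begin{equation}\label{eq:signal}
    g(t)=\sum_{j=1}^k v_je^{i\lambda_jt},\qquad v_j\in\C,\quad\lambda_j\in\R .
\end{equation}
\begin{center}
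\emph{Given only $k$ and $\|g\|_{L^2[-1,1]}$, how fast can $g$ grow once $t$ leaves the window?}
\end{center}

Chen and Price~\cite{CP19} bounded the growth at distance $\delta\leq1$ from the window by a factor $\operatorname{poly}(k)\,e^{O(\delta k^2\log k)}$. The Chebyshev polynomial of degree $k-1$, which is a limit of signals of the form \eqref{eq:signal}, suggested that the true exponent is of order $k\sqrt\delta$; see also \cite[Conjecture~1.3]{CCSW26a}. Zhang~\cite[Theorem~1.1]{Zha26} confirmed this by proving
\begin{equation}\label{eq:zhang}
    |g(x)|\lesssim k\,e^{4k\arcosh x}\,\|g\|_{L^2[-1,1]},
    \qquad
    |g(1+\delta)|\lesssim k\,e^{4k\sqrt\delta}\,\|g\|_{L^2[-1,1]}
\end{equation}
for $x\geq1$ and $0\leq\delta\leq1$, with implied constant $2\sqrt2$.

The proof in \cite[Section~3]{Zha26}, which is the simplest that we know of, has two parts. For $x\leq2$, it removes the frequencies one at a time with an averaging operator and tracks a weighted energy through the process. It then localizes that energy by a first-moment estimate, rebuilds the signal, and bounds the result by Laguerre polynomials. For $x\geq2$, a separate argument samples the signal on a grid and combines Tur\'an's first main theorem with a Nikolskii inequality.

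Our contribution is a single short argument that gives both inequalities in \eqref{eq:zhang}, in the following slightly stronger form.

\begin{theorem}[Extrapolation bound]\label{thm:main}
Let $g$ be a $k$-Fourier-sparse signal. For every $x\geq1$,
\begin{equation}\label{eq:global}
    |g(x)|\leq 2k\,e^{\frac{11}{4}k\arcosh x}\,\|g\|_{L^2[-1,1]} .
\end{equation}
In particular, for every $\delta\geq0$,
\begin{equation}\label{eq:edge}
    |g(1+\delta)|\leq 2k\,e^{4k\sqrt\delta}\,\|g\|_{L^2[-1,1]} .
\end{equation}
\end{theorem}

\subsection{Technical overview}
Reflect and stretch the time axis so that the window becomes $[0,7k]$ and the point $x$ lands on the negative half-line. Orthonormalize the exponentials for the weight $e^{-t}$ on $[0,\infty)$. Differentiation is triangular in the resulting basis $q_1,\ldots,q_k$, and one integration by parts determines its matrix. An induction then gives
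\begin{equation}\label{eq:basis}
    |q_j(t)|\leq\rho^{\,j-1}e^{|t|/(\rho-1)}\qquad\text{for all }t\in\R\text{ and }\rho>1 .
\end{equation}

The useful features of \eqref{eq:basis} are that $t$ may have either sign and that $\rho$ is free. For positive $t$ we take $\rho=5$, and find that little weighted energy lies beyond the window. For negative $t$ we take $\rho=e^{\arcosh x}$, and obtain the required growth, whether $x$ is near the window or far from it. So the same estimate does the work of the first-moment argument, the Laguerre bound, and the entire Tur\'an--Nikolskii argument. The basis is never computed, so no elimination or reconstruction operators are needed.

\subsection{Relation to earlier work}
The closest work is \cite{Zha26}. From it we keep the plan of comparing $g(x)$ with an exponentially weighted energy by Cauchy--Schwarz, and the device of discarding the phases in an integral recurrence. Erd\'elyi~\cite{Erd16} had used the same weight for the case $x=1$, controlling the tail by Tur\'an's lemma.

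The functions $q_j$ are classical. They form the Takenaka--Malmquist basis, which is constructed explicitly and bounded on the exterior side in \cite[Appendix~A]{Zha26}. In the variable $e^{-t}$ they are M\"untz--Legendre polynomials, and equation \eqref{eq:ode} below is a differential recurrence of Borwein, Erd\'elyi, and J.~Zhang~\cite{BEZ94}, which we derive again in a few lines. What we add is the passage from this recurrence to the two-sided bound \eqref{eq:basis}, and the observation that this bound alone yields the whole theorem.

\subsection*{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} without using any result from the literature. Section~\ref{sec:window} is an optional supplement. It shows that the weight can be dropped as well, if one is willing to quote a known endpoint inequality.

\section{Preliminaries}\label{sec:prelim}

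\paragraph{Fourier-sparse signals.}
We write $\Tcal_k$ for the set of functions $\R\to\C$ of the form \eqref{eq:signal}. This set is closed under real affine changes of the variable. By merging terms and allowing zero coefficients, we may always assume that there are exactly $k$ distinct frequencies. Given these, put $V_0:=\{0\}$ and $V_j:=\operatorname{span}\{e^{i\lambda_1t},\ldots,e^{i\lambda_jt}\}$. Differentiating term by term shows that
\begin{equation}\label{eq:flag}
    u\in V_j\quad\Longrightarrow\quad u'\in V_j\quad\text{and}\quad u'-i\lambda_ju\in V_{j-1}.
\end{equation}

\paragraph{Weighted energy.}
The exponentials are bounded and linearly independent on $[0,\infty)$, so
\[
    \langle u,v\rangle:=\int_0^\infty u(t)\overline{v(t)}\,e^{-t}\,dt
\]
is an inner product on $V_k$. We write $\Ecal(u):=\langle u,u\rangle$. Integrating the derivative of $u\overline ve^{-t}$ over $[0,\infty)$ gives
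\begin{equation}\label{eq:parts}
    \langle u',v\rangle+\langle u,v'\rangle=\langle u,v\rangle-u(0)\overline{v(0)}\qquad\forall u,v\in V_k .
\end{equation}

\section{Proof of the extrapolation bound}\label{sec:proof}

\subsection{A two-sided growth estimate}

\begin{lemma}[Two-sided growth]\label{lem:growth}
For every $f\in\Tcal_k$, every $\rho>1$, and every $t\in\R$,
\[
    |f(t)|^2\leq \Ecal(f)\,e^{2|t|/(\rho-1)}\sum_{j=0}^{k-1}\rho^{2j}.
\]
\end{lemma}

\begin{proof}
Form the spaces $V_j$ from the frequencies of $f$. By Gram--Schmidt, choose unit vectors $q_j\in V_j$ with $q_j\perp V_{j-1}$.

By \eqref{eq:flag}, $\langle q_j',q_j\rangle=i\lambda_j$, which is purely imaginary. Hence the left side of \eqref{eq:parts} vanishes for $u=v=q_j$, and $|q_j(0)|=1$. Multiplying by constants of modulus one, we arrange that $q_j(0)=1$ for all $j$.

For $\ell<j$, both $q_\ell$ and $q_\ell'$ lie in $V_{j-1}$ and are orthogonal to $q_j$, so \eqref{eq:parts} gives $\langle q_j',q_\ell\rangle=-1$. These numbers are the coordinates of $q_j'-i\lambda_jq_j\in V_{j-1}$. Therefore, on all of $\R$,
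\begin{equation}\label{eq:ode}
    q_j'-i\lambda_jq_j=-(q_1+\cdots+q_{j-1}).
\end{equation}
Multiplying by $e^{-i\lambda_jt}$ and integrating, we get
\[
    e^{-i\lambda_jt}q_j(t)=1-\sum_{\ell<j}\int_0^te^{-i\lambda_js}q_\ell(s)\,ds\qquad\forall t\in\R .
\]
We now prove \eqref{eq:basis} by induction on $j$. If it holds for all $\ell<j$, which is vacuous for $j=1$, then
\[
    |q_j(t)|
    \leq1+\sum_{\ell<j}\rho^{\,\ell-1}\int_0^{|t|}e^{s/(\rho-1)}\,ds
    \leq\Bigl(1+(\rho-1)\sum_{\ell<j}\rho^{\,\ell-1}\Bigr)e^{|t|/(\rho-1)}
    =\rho^{\,j-1}e^{|t|/(\rho-1)} .
\]
Finally, $f=\sum_j\langle f,q_j\rangle q_j$, so Cauchy--Schwarz gives $|f(t)|^2\leq\Ecal(f)\sum_j|q_j(t)|^2$. The lemma follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(t):=g\bigl(1-\frac{2t}{7k}\bigr)$. Then $f\in\Tcal_k$ and $\int_0^{7k}|f(t)|^2\,dt=\frac{7k}{2}\|g\|_{L^2[-1,1]}^2$.

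Split the integral defining $\Ecal(f)$ at $7k$. Use $e^{-t}\leq1$ on the first part, and Lemma~\ref{lem:growth} with $\rho=5$ on the second. Since $25<e^{7/2}$,
\[
    \Ecal(f)
    \leq\frac{7k}{2}\|g\|_{L^2[-1,1]}^2+\frac{25^k}{24}\,\Ecal(f)\int_{7k}^\infty e^{-t/2}\,dt
    \leq\frac{7k}{2}\|g\|_{L^2[-1,1]}^2+\frac{1}{12}\,\Ecal(f).
\]
As $\Ecal(f)$ is finite and $\frac{12}{11}\cdot\frac72<4$, we conclude that
\begin{equation}\label{eq:energy}
    \Ecal(f)\leq4k\,\|g\|_{L^2[-1,1]}^2 .
\end{equation}

By continuity, we may assume that $x>1$. Put $\theta:=\arcosh x$ and $\rho:=e^\theta$, so that $x-1=(\rho-1)^2/(2\rho)$. We have $g(x)=f(t)$ for $t=-\frac{7k}{2}(x-1)$, and at this point
\[
    \frac{|t|}{\rho-1}=\frac{7k}{4}\bigl(1-e^{-\theta}\bigr).
\]
Apply Lemma~\ref{lem:growth} again, using \eqref{eq:energy} and $\sum_{j=0}^{k-1}\rho^{2j}\leq k\rho^{2(k-1)}$. Taking square roots gives
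\begin{equation}\label{eq:refined}
    |g(x)|\leq2k\exp\Bigl((k-1)\theta+\frac{7k}{4}\bigl(1-e^{-\theta}\bigr)\Bigr)\|g\|_{L^2[-1,1]} .
\end{equation}
Since $1-e^{-\theta}\leq\theta$, this proves \eqref{eq:global}. For $x=1+\delta$ we have $\delta=\cosh\theta-1\geq\theta^2/2$. Hence $\frac{11}{4}\theta\leq\frac{11}{4}\sqrt{2\delta}\leq4\sqrt\delta$, which proves \eqref{eq:edge}.
\end{proof}

\begin{remark}
Inserting $1-e^{-\theta}\leq1$, $e^\theta\leq2x$, and $e^{7/4}<6$ in \eqref{eq:refined} gives $|g(x)|\leq k\,12^kx^{k-1}\|g\|_{L^2[-1,1]}$. So the proof also contains the Tur\'an-type bound that forms the second branch of \cite[Conjecture~1.3]{CCSW26a}.
\end{remark}

\section{A variant without the weight}\label{sec:window}
The purpose of the weight above was to force $|q_j(0)|=1$. If a bound at the two endpoints is given in advance, the induction can be run in $L^2[-1,1]$ itself. Cai, Chen, Shao, and Wang \cite[proof of Lemma~4.9]{CCSW26b} also triangularize differentiation on the window and control its off-diagonal part by endpoint values, in order to prove an approximation result there.

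\begin{proposition}[From the endpoints to the exterior]\label{prop:window}
Fix $k$ distinct real frequencies, and suppose that $|u(\pm1)|^2\leq\kappa\|u\|_{L^2[-1,1]}^2$ for all $u\in V_k$. Then for all $g\in V_k$, $\delta\geq0$, and $b>0$,
\[
    |g(1+\delta)|\leq\sqrt{2\kappa}\,\Bigl(1+\frac{2\kappa}{kb}\Bigr)^ke^{b\delta}\,\|g\|_{L^2[-1,1]} .
\]
\end{proposition}

\begin{proof}
Choose $p_j\in V_j$ orthonormal in $L^2[-1,1]$, and set $a_j:=(|p_j(1)|^2+|p_j(-1)|^2)^{1/2}$. The hypothesis, applied to $u=\sum_j\overline{p_j(\pm1)}\,p_j$, gives $\sum_ja_j^2\leq2\kappa$. For $\ell<j$, integration by parts and \eqref{eq:flag} give $\int_{-1}^1p_j'\overline{p_\ell}=[\,p_j\overline{p_\ell}\,]_{-1}^1$, which has modulus at most $a_ja_\ell$. Thus, on all of $\R$,
\[
    |p_j'-i\lambda_jp_j|\leq a_j\sum_{\ell<j}a_\ell|p_\ell| .
\]
Let $R_j:=\prod_{\ell<j}(1+a_\ell^2/b)$. Integrate $(e^{-i\lambda_jt}p_j)'$ from $1$ to $1+\delta$. By induction on $j$, we get for all $\delta\geq0$
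\[
    |p_j(1+\delta)|\leq a_j\Bigl(1+\sum_{\ell<j}\frac{a_\ell^2}{b}R_\ell\Bigr)e^{b\delta}=a_jR_je^{b\delta}.
\]
The AM--GM inequality gives $R_j\leq(1+2\kappa/(kb))^k$, and Cauchy--Schwarz completes the proof.
\end{proof}

The Nikolskii inequality of \cite[Theorem~2.3]{Erd16}, whose constant is credited there to Denisov, states that $\|F\|_{L^\infty[0,1]}\leq\frac{\pi k}{2}\|F\|_{L^2[0,1]}$ for all $F\in\Tcal_k$. After rescaling, it allows $\kappa=\pi^2k^2/8$. For $x=1+\delta=\cosh\theta$ with $\theta>0$, choose $b$ so that $1+2\kappa/(kb)=e^\theta$. Then $b\delta=\frac{\kappa}{k}(1-e^{-\theta})\leq\frac{\pi^2}{8}k\theta$, and Proposition~\ref{prop:window} sharpens \eqref{eq:global} to
\[
    |g(x)|\leq\frac{\pi k}{2}\,e^{(1+\pi^2/8)\,k\arcosh x}\,\|g\|_{L^2[-1,1]} .
\]

\end{document}
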